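\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\e}{\epsilon}

\title{Approximation via regularization of the local time of diffusions:\\
a short proof without time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erard Bergery and Vallois proved that, for a class of reversible diffusions $X$, the regularized covariation of $X$ and $\ind{X>x}$ converges in the ucp sense to the local time at $x$. We give a short proof which does not reverse time. It compares each increment of $X$ with a Gaussian one and then applies the occupation times formula. It needs only continuous coefficients, possibly degenerate, and a bound on the mean occupation measure near $x$. For Brownian motion it also gives the rate $\e^{1/4}$ in $L^2$.

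\medskip\noindent
\emph{Keywords:} local time, stochastic integration by regularization, covariation, occupation times formula, rate of convergence.

\noindent\emph{MSC:} 60H05, 60J55, 60J60, 60J65.
\end{abstract}

\section{Introduction}

We work on a filtered probability space $(\Omega,\F,(\F_t),P)$ satisfying the usual conditions and carrying an $(\F_t)$-Brownian motion $B$.

\medskip
\textbf{1.} A continuous semimartingale $X$, with finite variation part $V$, has local times $L_t^y=L_t^y(X)$. We use two textbook facts about them \cite[Chapter VI, (1.6) and (1.7)]{RY}. The first is the occupation times formula: almost surely,
\begin{equation}\label{occ}
\int_0^t f(X_s)\,d\langle X\rangle_s=\int_\R f(y)L_t^y\,dy
\qquad\text{for all $t\geq0$ and all Borel $f\geq0$.}
\end{equation}
The second is that $L_t^y$ may be chosen continuous and non-decreasing in $t$ and c\`adl\`ag in $y$, with
\begin{equation}\label{jump}
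L_t^y-L_t^{y-}=2\int_0^t\ind{X_s=y}\,dV_s.
\end{equation}

\textbf{2.} In the calculus via regularization of Russo and Vallois \cite{RV95}, the covariation of $X$ and $\ind{X>x}$ is the limit as $\e\to0$ of
\begin{equation}\label{defJ}
J_\e(t,x)=\frac1\e\int_0^t\big(\ind{X_{s+\e}>x}-\ind{X_s>x}\big)(X_{s+\e}-X_s)\,ds.
\end{equation}
We fix an arbitrary horizon $T>0$ and write (ucp) for convergence in probability, uniformly in $t\in[0,T]$.

B\'erard Bergery and Vallois \cite{BV} identified this limit for diffusions
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\sigma(s,X_s)\,dB_s+\int_0^tb(s,X_s)\,ds,
\qquad \sigma,b\text{ jointly continuous},
\end{equation}
under the following assumptions:
\begin{equation}\label{hyp}
\left.
\begin{array}{l}
X_s\text{ has a density }p(s,\cdot)\text{ for each }s\in[0,T];\\[2pt]
\sigma^2(s,\cdot)\in W^{2,1}_{loc}(\R)\text{ and }b(s,\cdot),\,p\sigma^2(s,\cdot)\in W^{1,1}_{loc}(\R)\text{ for a.e. }s;\\[2pt]
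\partial_x(p\sigma^2)\in L^1([0,T]\times\R);\\[2pt]
xp(s,\cdot)\in W^{2,\infty}_{loc}(\R)\text{ for a.e. }s,\text{ and }\partial_x^2(xp)\in L^1([0,T]\times\R).
\end{array}\right\}
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{BV}}]\label{main}
Under \eqref{sde} and \eqref{hyp}, for every $x\in\R$,
\[
\lim_{\e\to0}\,(\mathrm{ucp})\ J_\e(t,x)=L_t^x(X).
\]
\end{thm}

The proof in \cite{BV} splits $J_\e$ into a forward and a backward integral. The forward one is treated by the stochastic Fubini theorem. The backward one is not adapted, and its treatment rests on an imported theorem: under \eqref{hyp}, the reversed process $(X_{T-u})$ is again a diffusion. One then applies Tanaka's formula to both processes and matches their local times.

\medskip
\textbf{3.} We prove Theorem \ref{main} directly. All we retain from \eqref{hyp} is the bound \eqref{K} below, which follows from it by a few lines of calculus (Lemma \ref{density}). Theorem \ref{main} is therefore a special case of the next result.

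\begin{thm}\label{general}
Let $X$ satisfy \eqref{sde} and let $x\in\R$. Suppose that there are $\rho,N>0$ such that
\begin{equation}\label{K}
E\int_0^Tf(X_s)\ind{|X_s-x|\leq\rho}\,ds\leq N\int_\R f(y)\,dy
\qquad\text{for all Borel }f\geq0.
\end{equation}
Then $\lim_{\e\to0}(\mathrm{ucp})\,J_\e(t,x)=L_t^x(X)$.
\end{thm}

Here is the idea, for $x=0$. Let $g_c$ denote the $\mathcal N(0,c^2)$ density. If $X_{s+\e}-X_s$ were equal to $c(B_{s+\e}-B_s)$, the integrand of $J_\e$ (including the factor $1/\e$) would have conditional mean exactly $c^2g_{c\sqrt\e}(X_s)$ given $\F_s$. By \eqref{occ}, the integral of this quantity is a Gaussian average of local times at levels near $0$. What remains is centred, and uncorrelated at times more than $\e$ apart. The bound \eqref{K} controls both this remainder and the cost of replacing $\sigma$ by a locally constant $c$.

Besides basic properties of the It\^o integral, the proof uses only \eqref{occ}, \eqref{jump} and the Burkholder--Davis--Gundy inequality.

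\begin{rem}\label{nondeg}
The coefficient $\sigma$ may vanish, and neither uniqueness in \eqref{sde} nor the Markov property is needed. If $\sigma(s,x)\neq0$ for all $s\in[0,T]$, then \eqref{K} holds automatically (Section \ref{compl}, point \textbf{3}).
\end{rem}

\textbf{4.} The same proof applies to the other schemes of \cite{BV}. Write $J_\e(t)=J_\e(t,0)$. It is the sum of the four terms
\begin{align*}
J^1_\e(t)&=\frac1\e\int_0^tX_{s+\e}^-\ind{X_s>0}\,ds,&
J^2_\e(t)&=\frac1\e\int_0^tX_{s+\e}^+\ind{X_s\leq0}\,ds,\\
J^3_\e(t)&=\frac1\e\int_0^tX_s^-\ind{X_{s+\e}>0}\,ds,&
J^4_\e(t)&=\frac1\e\int_0^tX_s^+\ind{X_{s+\e}\leq0}\,ds.
\end{align*}
In \cite{BV}, $s+\e$ is replaced by $(s+\e)\wedge t$. This changes each term by at most the modulus of continuity of $X$ at scale $\e$.

\begin{prop}\label{four}
Under the assumptions of Theorem \ref{general} with $x=0$,
\[
\lim_{\e\to0}\,(\mathrm{ucp})\ J^j_\e(t)=\tfrac14L_t^0(X),\qquad j=1,\dots,4.
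\]
\end{prop}

\begin{rem}
For diffusions satisfying \eqref{hyp}, \cite{BV} gives the limits of $J^1_\e+J^2_\e$ and $J^3_\e+J^4_\e$; the four separate limits are proved there for Brownian motion. Theorem 1.2 i) of the arXiv version states that $J^1_\e+J^2_\e\to\frac12L^0(X)$ for every continuous semimartingale. Some restriction is needed: for $X=|B|$ this sum vanishes, whereas $L^0(X)=2L^0(B)$.
\end{rem}

\textbf{5.} For Brownian motion, \cite{BV} obtains the rate $\e^\alpha$ for every $\alpha<1/4$. Our argument reaches the endpoint.

\begin{prop}\label{rate}
Let $X=B$. There is a constant $C_T$ such that, for $x\in\R$ and $0<\e\leq1$,
\[
\Big\|\sup_{t\leq T}|J_\e(t,x)-L_t^x|\Big\|_{L^2(\Omega)}\leq C_T\,\e^{1/4}.
\]
In particular, the supremum tends to $0$ a.s.\ along any sequence $(\e_n)$ with $\sum_n\sqrt{\e_n}<\infty$.
\end{prop}

\textbf{6.} We now describe the earlier work closest to ours. Covariations $[f(X),X]$ with irregular $f$ were studied through time reversal by F\"ollmer, Protter and Shiryaev \cite{FPS}, Russo and Vallois \cite{RV96}, and Bardina and Jolis \cite{BJ}. The proof in \cite{BV} belongs to this line. A discrete analogue of $J_\e$ appears in the recent pathwise It\^o formula of Ananova and Cont \cite{AC}, where it serves as a majorant and is not required to converge.

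The devices we use are known. Conditioning on $\F_s$ and then applying \eqref{occ} is how the Brownian case of Proposition \ref{four} is treated in \cite[Section 5]{BV}; see also \cite{BVnote}. There the remainder is rewritten as a stochastic integral. Discrete sums of a function of the rescaled position and increment were shown to converge to local time by Borodin \cite{Bor} for Brownian motion, and by Aza\"is \cite{Az} (for crossings) and Jacod \cite{Jac} for diffusions with regular coefficients. Mazzonetto \cite{Maz} treats skew and oscillating Brownian motions. Our rescaling and centring follow this literature, in which the exponent $1/4$ is also familiar. Freezing the volatility is a standard step in the study of discretized processes \cite{JP}. What we add is that \eqref{hyp} implies \eqref{K}, and that \eqref{K} alone makes these devices work for a continuous, time-dependent and degenerate $\sigma$, with no estimate on a transition semigroup.

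\medskip
\textbf{7.} Section \ref{prelim} contains two elementary lemmas, and Section \ref{proof} proves Theorems \ref{main} and \ref{general}. The complements, which are not needed for these theorems, are proved in Section \ref{compl}. We use two conventions:
\begin{itemize}
\item $E_s$ stands for $E(\,\cdot\mid\F_s)$;
\item $C$ is a constant which may change from line to line, but never depends on $s$, on $\e$, or on the parameters $\eta$ and $r$ of Section \ref{proof}.
\end{itemize}

\section{The kernel of $J_\e(t)$ and preliminary lemmas}\label{prelim}

\textbf{1.} The assumptions \eqref{hyp} enter only through the following lemma.

\begin{lem}\label{density}
Under \eqref{hyp}, the bound \eqref{K} holds for all $x$ and $\rho$, with $N=\|\partial_x^2(xp)\|_{L^1([0,T]\times\R)}$.
\end{lem}

\begin{proof}
For a.e.\ $s$, the function $q(y)=yp(s,y)$ has a $C^1$ version, and $n(s)=\int_\R|q''|$ is finite. Since $q(y)/y$ is integrable, $q(0)=0$. Hence $p(s,\cdot)$ has the continuous version
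\[
p(s,y)=\int_0^1q'(\theta y)\,d\theta.
\]
Any two values of $q'$ differ by at most $n(s)$, so the same is true of $p(s,\cdot)$. A probability density on $\R$ has infimum $0$, so $p(s,\cdot)\leq n(s)$. Thus $Ef(X_s)\leq n(s)\int f$, and we integrate in $s$.
\end{proof}

\textbf{2.} We have $J_\e(t)=\frac1\e\int_0^th(X_s,X_{s+\e}-X_s)\,ds$, where
\[
h(x,z)=z\big(\ind{x+z>0}-\ind{x>0}\big).
\]
Note that $h(\lambda x,\lambda z)=\lambda h(x,z)$ for $\lambda>0$.

\begin{lem}\label{kernel}
Let $G$ be a standard Gaussian variable. For all real $x,z,w,d$ and $c\neq0$,
\begin{gather}
0\leq h(x,z)\leq|z|\ind{|x|\leq|z|},\label{h1}\\
|h(x,w+d)-h(x,w)|\leq|d|+|w|\ind{|x+w|\leq|d|},\label{h2}\\
Eh(x,cG)=c^2g_c(x).\label{h3}
\end{gather}
\end{lem}

\begin{proof}
The difference $\ind{x+z>0}-\ind{x>0}$ is either $0$ or the sign of $z$, and it is $0$ when $|x|>|z|$. This gives \eqref{h1}. It also gives \eqref{h2}, because
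\[
h(x,w+d)-h(x,w)=d\big(\ind{x+w+d>0}-\ind{x>0}\big)+w\big(\ind{x+w+d>0}-\ind{x+w>0}\big).
\]
Finally, by symmetry, $Eh(x,cG)=\int_{|x|}^\infty zg_c(z)\,dz=c^2g_c(x)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proof}

By Lemma \ref{density}, it suffices to prove Theorem \ref{general}. Replacing $X$ by $X-x$, we take $x=0$. Since $h\geq0$, the process $J_\e$ is non-decreasing. So for any subdivision $(s_i)$ of $[0,T]$,
\[
\sup_{t\leq T}|J_\e(t)-L_t^0|\leq\max_i|J_\e(s_i)-L^0_{s_i}|+\max_i\,(L^0_{s_{i+1}}-L^0_{s_i}).
\]
As $L^0$ is continuous, we only need convergence in probability at each fixed time. Since \eqref{K} persists when $T$ is decreased, we may take this time to be $T$.

\medskip
\textbf{1. Decomposition of $J_\e(T)$.} Let $K$ be the maximum of $1+|\sigma|+|b|$ on $[0,T+1]\times[-1,1]$. Fix $0<\eta\leq1$. By uniform continuity, choose $0<r\leq\min(\rho,\frac12)$ such that $|\sigma(u,y)-\sigma(s,0)|\leq\eta$ whenever $s\in[0,T]$, $u\in[s,s+2r]$ and $|y|\leq2r$.

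Define a deterministic step function on $[0,T]$ by $c_s=\sigma(ir,0)\pm\eta$ for $ir\leq s<(i+1)r$, the sign being chosen so that $|c_s|\geq\eta$. Then
\begin{equation}\label{c}
\eta\leq|c_s|\leq K,\qquad|\sigma(u,y)-c_s|\leq2\eta\quad\text{for }u\in[s,s+r],\ |y|\leq2r.
\end{equation}
For $\e\leq\min(r,\eta^2)$ and $s\in[0,T]$, put
\[
\xi_s=\frac{X_s}{\sqrt\e},\qquad
W_s=c_s\,\frac{B_{s+\e}-B_s}{\sqrt\e},\qquad
D_s=\frac1{\sqrt\e}\int_s^{s+\e}\ind{|X_u|\leq2r}\,(dX_u-c_s\,dB_u).
\]
The variable $W_s$ is independent of $\F_s$ and has density $g_{c_s}$. In the integral defining $D_s$, the coefficient of $dB_u$ is bounded by $2\eta$ and that of $du$ by $K$. The conditional Burkholder--Davis--Gundy inequality therefore gives
\begin{equation}\label{D}
E_s|D_s|^3\leq C(\eta^3+\e^{3/2})\leq C\eta^3.
\end{equation}

For a measurable process $U$, set
\[
A_\e(U)=\frac1{\sqrt\e}\int_0^TU_s\ind{|X_s|\leq r}\,ds.
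\]
Applying \eqref{K} to $f(\cdot/\sqrt\e)$, we obtain the rule which will bound every error term:
\begin{equation}\label{rule}
\text{if }E_s|U_s|\leq f(\xi_s)\text{ for each }s,\quad\text{then }E|A_\e(U)|\leq N\int_\R f.
\end{equation}

Almost surely, for $\e$ small enough, $X$ oscillates by at most $r$ on every interval $[s,s+\e]$ with $s\leq T$. Then the times $s$ with $|X_s|>r$ contribute nothing to $J_\e(T)$, by \eqref{h1}. For the other times, $|X|\leq2r$ on $[s,s+\e]$, so $X_{s+\e}-X_s=\sqrt\e\,(W_s+D_s)$ by the local character of the stochastic integral. Hence, almost surely for $\e$ small enough,
\begin{equation}\label{dec}
J_\e(T)=A_\e\big(h(\xi,W+D)\big)=\sum_{k=1}^4A_\e(U^{(k)}),
\end{equation}
where
\begin{align*}
U^{(1)}_s&=h(\xi_s,W_s+D_s)-h(\xi_s,W_s),&
U^{(2)}_s&=h(\xi_s,W_s)-c_s^2\,g_{c_s}(\xi_s),\\
U^{(3)}_s&=\big(c_s^2-\sigma^2(s,X_s)\big)g_{c_s}(\xi_s),&
U^{(4)}_s&=\sigma^2(s,X_s)\,g_{c_s}(\xi_s).
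\end{align*}

\textbf{2. Study of $U^{(1)}$.} We use \eqref{h2} and distinguish whether or not $|D_s|\leq\sqrt\eta$:
\[
|U^{(1)}_s|\leq|D_s|+|W_s|\ind{|\xi_s+W_s|\leq\sqrt\eta}+\frac{|W_sD_s|}{\sqrt\eta}.
\]
Since $|w|g_c(w)\leq1$ for all $w$ and $c\neq0$, the middle term has conditional mean at most $2\sqrt\eta$. With \eqref{D} and H\"older's inequality, this gives $E_s|U^{(1)}_s|\leq C\sqrt\eta$. Also $h(x,z)\leq|z|^3/x^2$ by \eqref{h1}, so $E_s|U^{(1)}_s|\leq C/\xi_s^2$. By \eqref{rule},
\begin{equation}\label{e1}
E|A_\e(U^{(1)})|\leq C\int_\R\min(\sqrt\eta,y^{-2})\,dy\leq C\eta^{1/4}.
\end{equation}

\textbf{3. Study of $U^{(2)}$.} The variable $\zeta_s=U^{(2)}_s\ind{|X_s|\leq r}$ is $\F_{s+\e}$-measurable. By \eqref{h3} and \eqref{h1},
\[
E_s\zeta_s=0,\qquad E_s\zeta_s^2\leq E_s\big(h(\xi_s,W_s)^2\big)\leq C\min(1,\xi_s^{-2}).
\]
Thus $E(\zeta_s\zeta_u)=0$ when $|s-u|\geq\e$. For the other pairs we use $2\zeta_s\zeta_u\leq\zeta_s^2+\zeta_u^2$. By \eqref{rule},
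\begin{equation}\label{e2}
E\big(A_\e(U^{(2)})^2\big)\leq2\int_0^TE\zeta_s^2\,ds=2\sqrt\e\,EA_\e(\zeta^2)\leq C\sqrt\e.
\end{equation}

\textbf{4. Study of $U^{(3)}$.} On $\{|X_s|\leq r\}$, \eqref{c} gives $|c_s^2-\sigma^2(s,X_s)|\leq2\eta(2|c_s|+2\eta)\leq8\eta|c_s|$. So on this event $|U^{(3)}_s|\leq8\eta\exp\big(-\xi_s^2/(2K^2)\big)$. By \eqref{rule},
\begin{equation}\label{e3}
E|A_\e(U^{(3)})|\leq C\eta.
\end{equation}

\textbf{5. Study of $U^{(4)}$ and conclusion.} Let $t_i=(ir)\wedge T$. Since $\sigma^2(s,X_s)\,ds=d\langle X\rangle_s$, formula \eqref{occ} on each step of $c$ gives
\[
A_\e(U^{(4)})=\sum_{0\leq i<T/r}\ \int_{|y|\leq r/\sqrt\e}g_{c_{t_i}}(y)\big(L^{y\sqrt\e}_{t_{i+1}}-L^{y\sqrt\e}_{t_i}\big)\,dy.
\]
By \eqref{K}, $X$ spends zero Lebesgue time at $0$. Hence $a\mapsto L^a_{t_i}$ is continuous at $0$, by \eqref{jump}. Being c\`adl\`ag, it is also bounded on $[-r,r]$. By dominated convergence, almost surely,
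\[
\lim_{\e\to0}A_\e(U^{(4)})=\sum_i\big(L^0_{t_{i+1}}-L^0_{t_i}\big)=L_T^0.
\]
Together with \eqref{dec}--\eqref{e3}, this shows that
\[
\limsup_{\e\to0}E\big(1\wedge|J_\e(T)-L_T^0|\big)\leq C\eta^{1/4}.
\]
The constant depends only on $K$ and $N$, and $\eta$ is arbitrary. So $J_\e(T)\to L_T^0$ in probability. \qed

\section{Proofs of Propositions \ref{four} and \ref{rate} and of Remark \ref{nondeg}}\label{compl}

\textbf{1. Proof of Proposition \ref{four}.} The kernels of $J^1_\e,\dots,J^4_\e$ are
\[
h_1=(x+z)^-\ind{x>0},\quad h_2=(x+z)^+\ind{x\leq0},\quad h_3=x^-\ind{x+z>0},\quad h_4=x^+\ind{x+z\leq0}.
\]
They are non-negative and positively homogeneous, and their sum is $h$. So each satisfies \eqref{h1}. Each also satisfies \eqref{h2}. Indeed, $h_1$ and $h_2$ are $1$-Lipschitz in $z$, and for $j=3,4$,
\[
|h_j(x,w+d)-h_j(x,w)|\leq|x|\ind{|x+w|\leq|d|}\leq|d|+|w|\ind{|x+w|\leq|d|}.
\]
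In place of \eqref{h3}, define $g^j_c$ by $Eh_j(x,cG)=c^2g^j_c(x)$. Then $0\leq g^j_c\leq g_c$. Since $\int h_j(x,z)\,dx$ equals $\frac12(z^+)^2$ for $j=2,3$ and $\frac12(z^-)^2$ for $j=1,4$, we have $\int g^j_c=\frac14$.

Section \ref{proof} now applies with $(h_j,g^j_c)$ in place of $(h,g_c)$. The only change is that the limit in point \textbf{5} becomes $\frac14L_T^0$. \qed

\medskip
\textbf{2. Proof of Proposition \ref{rate}.} We consider $X=B-x$ at level $0$. Then \eqref{K} holds with $\rho=\infty$ and $N=\sqrt{2T/\pi}$. In Section \ref{proof} we may take $c_s=1$ and $r=\infty$, so that $U^{(1)}=U^{(3)}=0$ and
\[
J_\e(t)-L_t^0=\frac1{\sqrt\e}\int_0^t\zeta_s\,ds+\int_\R g_1(y)\big(L_t^{y\sqrt\e}-L_t^0\big)\,dy.
\]
For the first term, write
\[
\int_0^t\zeta_s\,ds=\int_0^\e\sum_{k\geq0:\ u+k\e\leq t}\zeta_{u+k\e}\,du.
\]
For fixed $u$, the $\zeta_{u+k\e}$ are martingale differences. The Cauchy--Schwarz and Doob inequalities, followed by the estimate in \eqref{e2}, give
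\[
E\sup_{t\leq T}\Big(\frac1{\sqrt\e}\int_0^t\zeta_s\,ds\Big)^2\leq4\int_0^TE\zeta_s^2\,ds\leq C\sqrt\e.
\]
For the second term, Tanaka's formula gives
\[
|L_t^a-L_t^0|\leq4|a|+2\Big|\int_0^t\big(\ind{X_s>a}-\ind{X_s>0}\big)\,dB_s\Big|.
\]
By Doob's inequality and \eqref{K}, $\|\sup_{t\leq T}|L_t^a-L_t^0|\|_{L^2}\leq4|a|+4\sqrt{N|a|}$. We take $a=y\sqrt\e$ and integrate against $g_1(y)\,dy$, which gives the bound $C\e^{1/4}$.

Finally, if $\sum_n\sqrt{\e_n}<\infty$, the squared suprema have summable expectations, so they tend to $0$ almost surely. \qed

\medskip
\textbf{3. Proof of Remark \ref{nondeg}.} Choose $\rho,\alpha>0$ such that $\sigma^2\geq\alpha$ on $[0,T]\times[x-\rho,x+\rho]$. Let $\phi$ be a $C^2$ function with compact support such that $\phi(y)=y$ on $[x-\rho,x+\rho]$. By It\^o's formula, $Y=\phi(X)$ is a bounded It\^o process with bounded coefficients on $[0,T]$. Tanaka's formula then gives $\sup_aEL_T^a(Y)<\infty$. For Borel $f\geq0$,
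\[
\alpha\int_0^Tf(X_s)\ind{|X_s-x|\leq\rho}\,ds\leq\int_0^Tf(Y_s)\,d\langle Y\rangle_s=\int_\R f(a)L_T^a(Y)\,da.
\]
Taking expectations proves \eqref{K}. \qed

\end{document}
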